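\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf ON LARGE ZERO MASS SOLUTIONS\\[4pt]
OF VISCOUS CONSERVATION LAWS IN ANY DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract.}
We consider the equation $u_t-\Delta u+a\cdot\nabla(u|u|^{q-1})=0$ in $\R^n$. Karch and Schonbek proved that the bound $\|e^{t\Delta}u_0\|_1\le Ct^{-\beta/2}$, $0<\beta<1$, is inherited by the solution if $q\ge q^*=1+1/(n+\beta)$ and if, for $q\le1+1/n$, the datum is small. We show that, for $1<q<1+2/n$, a weighted time average of $\|u(t)\|_1$ is bounded by the same average of $\|e^{t\Delta}u_0\|_1$, with a constant independent of $u_0$ and $a$. Consequently, there is $b_n>0$ such that the decay $t^{-\beta/2}$ holds for data of any size, for all $q>1$ if $\beta<b_n$, and for all $\beta\in(0,1)$ if $q>1+1/(n+b_n)$. In the range $q<q^*$, this decay is governed by a sharp threshold in $\beta$, which lies between $0.5$ and $0.56$ for $q$ close to $1$. For $q=q^*$ and $\beta<b_n$, we construct large self-similar solutions. Finally, we prove that in no dimension can the smallness assumption be removed in the whole range $q\ge q^*$.

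\medskip
\noindent{\it Mathematics Subject Classification}: 35B40, 35K55, 35C06.\\
{\it Key words and phrases}: convection-diffusion equation, zero mass, large data, Harnack inequality, self-similar solutions.}

\section{Introduction}

This paper deals with the decay, as $t\to\infty$, of solutions to the problem
\begin{gather}
u_t-\Delta u+a\cdot\nabla(u|u|^{q-1})=0,\qquad x\in\R^n,\ t>0,\label{eq}\\
u(x,0)=u_0(x),\label{ini}
\end{gather}
where $n\ge1$, $q>1$ and $a\in\R^n\setminus\{0\}$. We are interested in initial data which have mass zero but are not small.

For integrable data of mass $M$, the first term of the asymptotics is known.
\begin{itemize}
\item {\it Case I:} $q>1+1/n$. It is the heat kernel multiplied by $M$, see \cite{EZ}.
\item {\it Case II:} $q=1+1/n$. It is the self-similar solution of \eqref{eq} with mass $M$, see \cite{EZ}.
\item {\it Case III:} $1<q<1+1/n$. It is a source solution of the equation without diffusion in the direction $a$, see \cite{EVZ1,EVZ2,Ca}.
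\end{itemize}
For $M=0$, these results give $\|u(t)\|_1\to0$ without a rate; see also \cite{FL}. Karch and Schonbek \cite[Theorem 2.1]{KS} fixed $\beta\in(0,1)$ and proved the implication
\begin{equation}\label{KS}
\sup_{t>0}t^{\beta/2}\|e^{t\Delta}u_0\|_1<\infty
\quad\Longrightarrow\quad
\|u(t)\|_1\le C(1+t)^{-\beta/2}
\end{equation}
in two situations. In the first one, $q>1+1/n$ and $u_0\in L^1\cap L^q$. In the second one,
$$q^*\equiv1+\frac1{n+\beta}\le q\le1+\frac1n,$$
$u_0\in L^1\cap L^\infty$, and the supremum in \eqref{KS} is small. On the evidence of the Burgers equation, they suggested that smallness should not be needed.

Huang and Kusaba \cite{HK} recently obtained the rate $t^{-1/2}$ for zero mass data with a finite first moment and $q>1+1/(n+1)$. They also assume smallness if $q\le1+1/n$. For $q=1+1/n$ and large zero mass data with Gaussian decay, the rate $t^{-1/2+\varepsilon}$ goes back to \cite{EZ}. For $n=1$ and the even flux $|u|^q$, Benachour, Karch and Lauren\c cot \cite{BKL} treated large data by passing to a Hamilton--Jacobi equation. With that flux and $q<2$, a zero mass solution may converge to an $N$-wave, so that its $L^1$-norm does not tend to zero.

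Our goal is to find out to what extent the two hypotheses of \cite{KS}, smallness and $q\ge q^*$, are needed for equation \eqref{eq}. The basic result is an estimate of the solution by the heat flow of its datum which is linear in the datum. It is in the spirit of Wiegner's theorem \cite{W} on the Navier--Stokes system. In every dimension we obtain the following picture.
\begin{itemize}
\item For small $\beta$, both hypotheses can be dropped: \eqref{KS} holds for all $q>1$ and for data of any size.
\item For $q$ above a number strictly less than $1+1/n$, both can be dropped for all $\beta\in(0,1)$.
\item For $q<q^*$, smallness plays no role. Implication \eqref{KS} is true below a threshold $\beta_c(n,q)$, and above it fails for generic data.
\item For $\beta$ close to $1$, there are exponents $q>q^*$ for which smallness is necessary.
\end{itemize}

The results are stated in Section 2. Section 3 contains a Harnack inequality whose constants do not depend on the solution. The basic estimate is proved in Sections 4 and 5. Its consequences and its limits are the subject of Section 6. Section 7 deals with self-similar solutions, and Section 8 lists what remains open.

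\medskip
\noindent{\bf Notation.}
The norm of $L^p=L^p(\R^n)$ is $\|\cdot\|_p$, and $G(x,t)$ is the heat kernel. We write $x=(x_1,x')$, $u_\pm=\max\{\pm u,0\}$, $\sgn0=0$, and
$$f(u)=u|u|^{q-1},\qquad r=q-1,\qquad k=\frac1r,\qquad \beta^*=k-n.$$
Thus $q\ge q^*$ if and only if $\beta\ge\beta^*$. The Besov space $\B_\beta$, denoted by $\B_1^{-\beta,\infty}$ in \cite{KS}, consists of the tempered distributions with
$$[\varphi]_\beta=\sup_{t>0}t^{\beta/2}\|e^{t\Delta}\varphi\|_1<\infty .$$
For $0<\beta\le1$ it contains all functions in $L^1((1+|x|)dx)$ with mass zero. The constants $C$ may change from line to line.

\section{Main results and comments}

After a rotation and a multiplication of $u$ by $|a|^k$, we may assume that $a=e_1$. In particular, estimates which are homogeneous of degree one in $(u,u_0)$ have constants independent of $a$.

We use the following facts from \cite{EZ}; see also \cite[Section 2]{KS}. For $u_0\in L^1$, problem \eqref{eq}--\eqref{ini} has a unique solution $u(t)=S(t)u_0$ in $C([0,\infty);L^1)$ which belongs to $C((0,\infty);W^{2,p})\cap C^1((0,\infty);L^p)$ for $1<p<\infty$. The maps $S(t)$ preserve mass and order, are contractions of $L^1$, and do not increase the $L^p$-norms. Moreover,
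\begin{equation}\label{Lp}
\|u(t)\|_p\le Ct^{-(n/2)(1-1/p)}\|u(t/2)\|_1,\qquad1\le p\le\infty .
\end{equation}
In the range $q<1+2/n$, to which our proofs are confined, we have
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0+\partial_1v(t),\qquad
v(t)=-\int_0^te^{(t-\tau)\Delta}f(u(\tau))\,d\tau .
\end{equation}
Since $f$ is odd, the comparison principle gives, for $t\ge s$,
\begin{equation}\label{cmp}
u_\pm(t)\le S(t-s)u_\pm(s),\qquad |u(t)|\le S(t-s)|u(s)| .
\end{equation}

Our first theorem applies to all integrable data.

\begin{theorem}\label{th:main}
Let $1<q<1+2/n$. There exist $\alpha\in(0,1/2)$ and $C$, depending only on $n$ and $q$, such that
\begin{equation}\label{main}
\int_0^Tt^{\alpha-1}\|u(t)\|_1\,dt\le C\int_0^Tt^{\alpha-1}\|e^{t\Delta}u_0\|_1\,dt
\end{equation}
for all $u_0\in L^1$ and $T>0$. One exponent $\alpha=\alpha_n$ is admissible for all $q\in(1,1+1/n]$. If $q-1$ is small enough, depending on $n$, then $\alpha=1/4$ is admissible.
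\end{theorem}

The left hand side of \eqref{main} is at least $\alpha^{-1}T^\alpha\|u(T)\|_1$. Hence, for $\beta<2\alpha$,
\begin{equation}\label{U}
\sup_{t>0}t^{\beta/2}\|S(t)u_0\|_1\le C(n,q,\beta)\,[u_0]_\beta
\qquad\text{for all }u_0\in L^1 .
\end{equation}
For $1<q\le1+1/n$, we define
$$\beta_c=\beta_c(n,q)=\sup\{\beta\in(0,1):\ \eqref{U}\text{ holds}\}.$$
By Lemma \ref{lem:int} below, \eqref{U} holds for every $\beta\in(0,\beta_c)$. Theorem \ref{th:main} gives
$$\beta_c(n,q)\ge b_n\equiv2\alpha_n>0\qquad\text{for all }q\in(1,1+1/n].$$

\begin{theorem}\label{th:dec}
Let $1<q\le1+1/n$, $0<\beta<1$, and $\min\{\beta,\beta^*\}<\beta_c$. For every $u_0\in L^1\cap\B_\beta$, there is $C$ such that
\begin{equation}\label{dec}
\|u(t)\|_p\le Ct^{-(n/2)(1-1/p)}(1+t)^{-\beta/2}
\end{equation}
for all $t>0$ and $1\le p\le\infty$. If, in addition, $q>q^*$, then for $1\le p<\infty$
\begin{equation}\label{lin}
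t^{(n/2)(1-1/p)+\beta/2}\|u(t)-e^{t\Delta}u_0\|_p\to0\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

Together with the case $q>1+1/n$ of \cite{KS}, this gives the following statement.

\begin{corollary}\label{cor}
Implication \eqref{KS} holds for all $u_0\in L^1\cap L^q$, with no smallness assumption, in each of the cases
\begin{itemize}
\item[(i)] $0<\beta<b_n$ and $q>1$;
\item[(ii)] $0<\beta<1$ and $q>1+1/(n+b_n)$.
\end{itemize}
\end{corollary}

\begin{remark}
Since $L^1\cap\B_\beta\subset\B_\gamma$ for $0<\gamma<\beta$, estimate \eqref{U} yields an algebraic decay of $\|u(t)\|_1$ for every $u_0\in L^1\cap\B_\beta$, every $\beta\in(0,1)$ and every $q\in(1,1+1/n]$.
\end{remark}

For $q<q^*$, Theorem \ref{th:dec} is optimal, apart from the endpoint $\beta=\beta_c$.

\begin{theorem}\label{th:sharp}
Let $1<q\le1+1/n$.
\begin{itemize}
\item[(i)] If $\beta_c<\beta<1$ and $q<q^*$, then $\limsup_{t\to\infty}t^{\beta/2}\|u(t)\|_1=\infty$ for all $u_0$ in a dense $G_\delta$ subset of the Banach space $L^1\cap L^\infty\cap\B_\beta$.
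\item[(ii)] Let $q\le5/3$, and let $c\in(0,1)$ be the root of $(q-1)c^q+qc^{q-1}=1$. Then $\beta_c(n,q)\le2c^q<0.56$.
\end{itemize}
\end{theorem}

Thus $0.5\le\beta_c(n,q)<0.56$ for $q$ close to $1$, in every dimension. It also follows that, for $\beta\ge0.56$, the restriction $q\ge q^*$ in \cite{KS} is sharp even for small data.

\medskip
We turn to the balanced case $q=q^*$, that is $\beta=\beta^*\in(0,1)$. By a {\it mild solution} with datum $u_0\in\B_\beta$ we mean a function which satisfies \eqref{duh} for all $t>0$ and for which
$\sup_{t>0}t^{(1+\beta)/2}\|u(t)\|_q^q<\infty$.
Such solutions were constructed in \cite{KS} for small $[u_0]_\beta$.

\begin{theorem}\label{th:bal}
Let $q=1+1/(n+\beta)$ with $0<\beta<\beta_c(n,q)$; this is the case if $0<\beta<b_n$. For every $u_0\in\B_\beta$ there exists a mild solution, and every mild solution satisfies
\begin{equation}\label{apr}
\|u(t)\|_p\le C(n,\beta)\,[u_0]_\beta\,t^{-(n/2)(1-1/p)-\beta/2},\qquad1\le p\le\infty .
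\end{equation}
If $u_0$ is homogeneous of degree $-n-\beta$, there exists a mild solution of the form
\begin{equation}\label{ss}
u(x,t)=t^{-k/2}U(x/\sqrt t).
\end{equation}
\end{theorem}

Large self-similar solutions with locally integrable homogeneous data, which requires $q>1+1/n$, were recently constructed in \cite{ZPKC}.

By \eqref{apr}, the zero datum produces only the zero solution. This is false for $\beta^*$ close to $1$, and we obtain a counterexample to the suggestion made in \cite{KS}.

\begin{theorem}\label{th:vss}
For every $n\ge1$, there is $\varepsilon_n\in(0,1)$ with the following property. If $1-\varepsilon_n<\beta^*<1$, there exists a function $U\ne0$ in $L^\infty\cap L^1((1+|x|)dx)$, with mass zero, such that \eqref{ss} is a mild solution with datum $0$. In particular,
$$\|e^{t\Delta}U\|_1\le C(1+t)^{-1/2},\qquad\|S(t)U\|_1=(1+t)^{-\beta^*/2}\|U\|_1 .$$
Hence \eqref{KS} fails for $u_0=U$ and every $\beta\in(\beta^*,1)$, although $q>q^*$.
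\end{theorem}

The same datum shows that smallness cannot be omitted in \cite[Theorem 2.1]{HK}.

\section{A Harnack inequality}

The drift in \eqref{eq} may be arbitrarily large, so the classical Harnack inequality gives no uniform information. However, the method of Li and Yau \cite{LY} applies, because the convection term can be absorbed by completing a square. The second assertion below is the one-sided estimate of \cite{EVZ1,EVZ2}, whose short proof we include.

\begin{lemma}\label{lem:H}
Let $1<q<1+4/n$, $K=k/(1-nr/4)$, and $w(t)=S(t)w_0$ with $0\le w_0\in L^1$. For $0<s<t$ and $x,y\in\R^n$,
\begin{equation}\label{H}
w(y,s)\le w(x,t)\Big(\frac ts\Big)^K\exp\frac{|x-y|^2}{2(t-s)} .
\end{equation}
If, in addition, $q\le2$, then
\begin{equation}\label{O}
\partial_1(w^r)\le1/t .
\end{equation}
\end{lemma}

\begin{proof}
First let the datum be $\varepsilon+\varphi$, with $\varepsilon>0$ and $0\le\varphi\in C_c^\infty$. Then $w\ge\varepsilon$ is smooth, and all its derivatives are bounded on finite time intervals. The function $g=\log w$ solves
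$$g_t=\Delta g+|\nabla g|^2-b,\qquad b=qe^{rg}\partial_1g .$$
Put $\mathcal D=\partial_t-\Delta-2\nabla g\cdot\nabla+qe^{rg}\partial_1$. Each first derivative $\partial g$, in space or in time, satisfies $\mathcal D\partial g=-rb\,\partial g$. Let
$$P=\tfrac12|\nabla g|^2-g_t,\qquad X=|\nabla g|^2-g_t=b-\Delta g .$$
Then
$$\mathcal DP=-rbX-|\nabla^2g|^2\le-rX^2-rX\Delta g-\frac{(\Delta g)^2}n\le-\frac{X^2}K .$$
Since $X\ge P$, we have $\mathcal DP\le-P^2/K$ wherever $P>0$. By the maximum principle, $P\le K/(t+\tau)$ for all small $\tau>0$, so $P\le K/t$. Along the segment from $(y,s)$ to $(x,t)$, with velocity $\xi=(x-y)/(t-s)$, the derivative of $g$ at time $\tau$ is therefore at least
$$-\frac K\tau+\frac12|\nabla g|^2+\xi\cdot\nabla g\ge-\frac K\tau-\frac{|\xi|^2}2 .$$
Integration gives \eqref{H}.

Next, $z=qw^r$ and $p=\partial_1z$ satisfy
$$p_t-\Delta p+z\partial_1p-2(k-1)\frac{\nabla z\cdot\nabla p}z=-p^2-(k-1)\frac{|\nabla z|^2}{z^2}\,p .$$
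If $k\ge1$, the maximum principle gives $p\le1/t$, hence \eqref{O}.

Both inequalities survive the limit $\varepsilon\to0$, which is uniform on finite time intervals by \eqref{duh} and the Gronwall lemma. They also survive the limit $\varphi\to w_0$ in $L^1$.
\end{proof}

\section{The $L^1$-estimate for $1<q<1+2/n$}

Both sides of \eqref{main} depend continuously on $u_0\in L^1$. In this section and the next, we therefore assume that $0\ne u_0\in C_c^\infty$. We write
$$m(t)=\|u(t)\|_1,\qquad h(t)=\|e^{t\Delta}u_0\|_1,\qquad M(T)=\int_0^Tt^{\alpha-1}m(t)\,dt .$$
The function $m$ is nonincreasing, $M$ is finite and nondecreasing, and
\begin{equation}\label{mel}
\int_0^Tt^{\alpha-1}m(\lambda t)\,dt=\lambda^{-\alpha}M(\lambda T)\qquad(\lambda>0).
\end{equation}
The function $v$ in \eqref{duh} equals $A_--A_+$, where
$$A_\pm(t)=\int_0^te^{(t-\tau)\Delta}u_\pm(\tau)^q\,d\tau .$$

The first lemma says that $m$ can exceed the time average of $h$ only if the fluxes of $u_+$ and $u_-$ pass through the same places. The Harnack inequality will then force these two parts to cancel.

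\begin{lemma}\label{lem:ov}
For every $t>0$,
\begin{equation}\label{ov}
m(t)\le\frac1t\int_0^th(\tau)\,d\tau+2\int_{\R^n}\Big(\frac{\min\{A_+(t),A_-(t)\}}t\Big)^{1/q}dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=(1+\sgn u\,\sgn v)/2\in[0,1]$. Since $v(\tau)$ and $\partial_1v(\tau)$ are integrable, we have $\int\sgn v\,\partial_1v=\int\partial_1|v|=0$. Hence, by \eqref{duh},
\begin{equation}\label{ov1}
m(\tau)=2\int\chi|u|\,dx-\int u\sgn v\,dx\le2\int\chi|u|\,dx+h(\tau).
\end{equation}
The Kato inequality gives $(\partial_t-\Delta)|v|\le-f(u)\sgn v=(1-2\chi)|u|^q$. Since $v(0)=0$, it follows that
$$\int_0^te^{(t-\tau)\Delta}(\chi|u|^q)\,d\tau\le\frac{A_++A_--|A_+-A_-|}2=\min\{A_+,A_-\}.$$
By the Jensen inequality and $\chi^q\le\chi$,
$$\frac1t\int_0^te^{(t-\tau)\Delta}(\chi|u|)\,d\tau\le\Big(\frac{\min\{A_+,A_-\}}t\Big)^{1/q}.$$
Integrate this in $x$, average \eqref{ov1} over $(0,t)$, and use $m(t)\le m(\tau)$.
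\end{proof}

In the next proof, $u_\pm$ are compared with nonnegative solutions. This device is familiar from the study of sign-changing source solutions, cf. \cite{LP,EVZ1,Ca}.

\begin{lemma}\label{lem:rec}
Let $1<q<1+2/n$ and $\sigma=(1-nr/2)/q>0$. For every integer $J\ge1$ and $t>0$,
\begin{equation}\label{rec}
m(t)\le\frac1t\int_0^th+C_0\sum_{j\ge J}2^{-j\sigma}m(2^{-j-2}t)+C_J\big(m(2^{-J-1}t)-m(14t)\big).
\end{equation}
Here $C_0=C_0(n,q)$ and $C_J=C_J(n,q)$ are locally bounded in $q$.
\end{lemma}

\begin{proof}
Let $A_\pm'$ be the part of $A_\pm(t)$ coming from $\tau\in[2^{-J}t,t]$, and put
$$B_j=\int_{2^{-j-1}t}^{2^{-j}t}e^{(t-\tau)\Delta}|u(\tau)|^q\,d\tau .$$
Then $\min\{A_+,A_-\}\le\sum_{j\ge J}B_j+\min\{A_+',A_-'\}$. The function $y\mapsto y^{1/q}$ is subadditive, so these terms can be estimated separately in \eqref{ov}.

To treat $B_j$, let $s=2^{-j-2}t$ and $w=S(4s)|u(s)|$. Divide $\R^n$ into cubes $Q$ with side $\sqrt s$ and centers $x_Q$. Put $\mu_Q=\int_Qw$, so that $\sum_Q\mu_Q=m(s)$. By \eqref{cmp} and \eqref{H},
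$$|u(y,\tau)|\le Cs^{-n/2}\mu_Q\qquad\text{for }y\in Q,\ 2s\le\tau\le4s .$$
For these $y$ and $\tau$ we have $t/2\le t-\tau\le t$, whence $G(x-y,t-\tau)\le CG(x-x_Q,2t)$. Thus
$$B_j\le Cs^{1-nr/2}\sum_Q\mu_Q^q\,G(\cdot-x_Q,2t).$$
Since $\int G(x,2t)^{1/q}dx=Ct^{nr/(2q)}$, subadditivity yields
$$\int(B_j/t)^{1/q}dx\le C(s/t)^\sigma m(s).$$

To treat $A'_\pm$, let $s=2^{-J-1}t$ and $w^\pm=S(13t)u_\pm(s)$. For $2s\le\tau\le t$, inequalities \eqref{cmp} and \eqref{H} give
$$u_\pm(y,\tau)\le(13t/s)^K\,w^\pm(x)\,e^{|x-y|^2/(24t)} .$$
We have $q<3$ and $\int G(z,t-\tau)e^{|z|^2/(8t)}dz\le2^{n/2}$. Therefore $(A'_\pm/t)^{1/q}\le C_Jw^\pm$. Finally, $|u(s+13t)|\le\max\{w^+,w^-\}$ by \eqref{cmp}, so the conservation of mass gives
$$\int\min\{w^+,w^-\}=m(s)-\int\max\{w^+,w^-\}\le m(s)-m(14t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, first part]
Let $0<\alpha\le\sigma/2$, so that $\alpha<1/2$. Multiply \eqref{rec} by $t^{\alpha-1}$ and integrate over $(0,T)$. By the Fubini theorem, \eqref{mel} and the monotonicity of $M$,
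\begin{align*}
M(T)\le{}&\frac1{1-\alpha}\int_0^Tt^{\alpha-1}h(t)\,dt\\
&+\Big(2C_0\sum_{j\ge J}2^{-j\sigma/2}+C_J\big(2^{(J+1)\alpha}-14^{-\alpha}\big)\Big)M(T).
\end{align*}
Fix $J$ so that the first term in the large bracket is at most $1/4$. The second term is at most $1/4$ for all $\alpha\le\alpha_0$, if $\alpha_0>0$ is small. This proves \eqref{main} with $C=4$ for all $\alpha\in(0,\alpha_0]$. The number $\alpha_0$ can be chosen uniformly for $q$ in compact subsets of $(1,1+2/n)$.
\end{proof}

\section{The $L^1$-estimate for $q$ close to 1}

The number $\alpha_0$ found above tends to $0$ as $q\to1$. In this section we show that there is $r_0(n)>0$ such that \eqref{main} holds for $r\le r_0$ and all $\alpha\in(0,1/4]$. This gives the remaining assertions of Theorem \ref{th:main}.

Throughout the section, $r$ is small, the constants $C$ depend only on $n$, and $o(1)$ refers to $r\to0$, uniformly in all other variables. We put
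$$\widetilde m(t)=\int_0^1\frac{m(ts)}{\sqrt{s(1-s)}}\,ds .$$
We begin with a slowly varying majorant of the convection speed.

\begin{lemma}\label{lem:wt}
There exists a positive function $\Lambda(x,t)$ with the following properties. On each strip $2^{i-1}<t\le2^i$, $i\in\mathbb Z$, it is smooth and bounded, and $t\Lambda_t=-(2n+1)r\Lambda$. At the times $2^i$ its jumps are nonnegative. Moreover,
\begin{gather}
|u(x,\tau)|^r\le(t/\tau)^{2nr}\Lambda(x,t)\qquad\text{for }0<\tau\le t,\label{w1}\\
\sqrt t\,|\nabla\Lambda|+t|\Delta\Lambda|\le Cr^3\Lambda,\qquad t|\partial_1\Lambda|\le Cr^3,\label{w2}\\
\int\Lambda(x,t)^k\,dx\le Ck^{3n+1}\widetilde m(t).\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
For $T=2^i$ and $p\ge0$, let $d_p(x)=|x_1|/(\sqrt T+Tp^r)+|x'|/\sqrt T$. Define
$$\Lambda_T(x)=\sup\Big\{(\tau/T)^{2nr}p^re^{-r^3d_p(x-y)}:\ y\in\R^n,\ 0<\tau\le T,\ p=|u(y,\tau)|\Big\}.$$
Directly from the definition,
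$$|\nabla\log\Lambda_T|\le2r^3/\sqrt T,\qquad|\partial_1\Lambda_T|\le r^3/T,\qquad\Lambda_{2T}\ge2^{-2nr}\Lambda_T .$$
In particular, $|e^{T\Delta}\Lambda_T-\Lambda_T|\le Cr^3\Lambda_T$. We set
$$\Lambda(\cdot,t)=2^r(T/t)^{(2n+1)r}e^{T\Delta}\Lambda_T\qquad\text{for }T/2<t\le T .$$
The factor $2^r$ compensates for the factors $1\pm Cr^3$, and all the assertions except \eqref{w3} follow. Also, $\Lambda^k\le C\Lambda_T^k$.

To prove \eqref{w3}, put
$$\tau_j=T(1+r)^{-j},\qquad w_j=S\big((\tfrac34+r)\tau_j\big)|u(\tau_j/4)|,\qquad j\ge0 .$$
Let $\tau\in[\tau_{j+1},\tau_j]$ and $p=|u(y,\tau)|$. We apply \eqref{cmp} and \eqref{H} to the solution issued from $|u(\tau_j/4)|$. The ratio of the two times is at most $1+Cr$, their difference is at least $r\tau_j$, and $K\le2k$. Hence $w_j\ge p/C$ on the ball $B(y,\sqrt{r\tau_j})$. By \eqref{O}, we then have $w_j^r\ge p^r(C^{-r}-2r)$, and therefore $C_1w_j\ge p$ with $C_1=C_1(n)$, on the set
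$$E=B(y,\sqrt{r\tau_j})-[0,r\tau_jp^r]\,e_1 .$$
Put $V(p)=T^{(n-1)/2}(\sqrt T+Tp^r)$. Then $V(p)\le C(kT/\tau_j)^n|E|$, and $d_p(z-y)\le2$ for $z\in E$. The function
$$\Theta(p,x)=\frac p{V(p)}\,e^{-r^2d_p(x)}$$
is nondecreasing in $p$, and $\int\Theta(p,x)\,dx=Ck^{2n}p$. Consequently,
\begin{align*}
(\tau/T)^{2n}p\,e^{-r^2d_p(x-y)}&\le C(\tau_j/T)^{2n}\frac{V(p)}{|E|}\int_E\Theta(p,x-z)\,dz\\
&\le Ck^n\frac{\tau_j}T\int_{\R^n}\Theta(C_1w_j(z),x-z)\,dz .
\end{align*}
Thus $\Lambda_T(x)^k$ is bounded by the sum over $j$ of the last expressions. Since $\tau_j\le2k(\tau_j-\tau_{j+1})$ and $m$ is nonincreasing,
$$\int\Lambda_T^k\le Ck^{3n}\sum_{j\ge0}\frac{\tau_j}Tm(\tau_j/4)\le\frac{Ck^{3n+1}}T\int_0^Tm(\tau/4)\,d\tau\le Ck^{3n+1}\widetilde m(t).\qedhere$$
\end{proof}

Powers of $k$ will be harmless, because $k^r\to1$. We define
$$L=rt\Lambda,\qquad\rho=v/L,\qquad\eta=k^{-3n-2},\qquad D(t)=m((1-\eta^2)t)-m(t).$$
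Note that $|u|\le\Lambda^k$, $\eta^r=1+o(1)$ and $\eta\int\Lambda^k\le Cr\widetilde m$. We next show that little mass lies in the set
$$Z=\{x:\ |\rho(x,t)|<\eta^3\Lambda(x,t)^k\}.$$

\begin{lemma}\label{lem:band}
For every $t>0$, we have $\int_Z|u|\,dx\le2h+Cr\widetilde m+2D/\eta$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $u_+$. Let $w=S(\eta^2t)u_+((1-\eta^2)t)$. Then $w\ge u_+(t)$. Both $\|u_+\|_1$ and $\|u_-\|_1$ are nonincreasing, so $\|w-u_+(t)\|_1\le D$. Put $\zeta=\min\{1,w/(\eta\Lambda^k)\}$. Considering the two signs of $u$ separately, we find
\begin{equation}\label{b1}
u_+\le\zeta u+\eta\Lambda^k+(w-u_+)/\eta .
\end{equation}
By \eqref{O}, $\partial_1w\le kw^{1-r}/(\eta^2t)$. Together with \eqref{w2}, this gives $\partial_1\zeta\le C/(\eta^2L)$.

Let $B=\eta^3\Lambda^kL$ and $\widetilde v=\min\{B,\max\{v,-B\}\}-B$. Then $-2B\le\widetilde v\le0$ and
$$|\partial_1\widetilde v-{\bf1}_Z\partial_1v|\le2|\partial_1B|\le C\eta^3\Lambda^k\quad\text{a.e.}$$
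By \eqref{duh} and an integration by parts,
$$\int_Z\zeta u\le h+\int|\widetilde v|\,\partial_1\zeta+C\eta^3\int\Lambda^k\le h+C\eta\int\Lambda^k .$$
It remains to integrate \eqref{b1} over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, second part]
We use a sum of two Kruzhkov entropies,
$$F(t)=\int\Psi\,dx,\qquad\Psi=|u-\rho|+|4u+\rho|\ge5|u| .$$
The function $u$ solves a linear equation with a bounded drift, so $u$, $v$ and $\nabla v$ have Gaussian decay in $x$, locally uniformly in $t$. Since $1/\Lambda$ grows at most exponentially, all the integrals below converge. As a function of $\rho$, $\Psi$ is convex and minimal at $0$. Hence $F$ does not increase at the jumps of $\Lambda$.

By \eqref{w1} and \eqref{w2}, $|u(y,\tau)|^r\le(t/\tau)^{1/2}e^{|x-y|/\sqrt t}\Lambda(x,t)$. Inserting this into the definition of $v$ yields
\begin{equation}\label{vL}
t^{-1}\|v/\Lambda\|_1+t^{-1/2}\|\nabla v/\Lambda\|_1\le C\widetilde m .
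\end{equation}
In particular, $\|\rho\|_1\le Ck\widetilde m$, and $F$ is bounded. Between the jumps,
\begin{equation}\label{rho}
t(\rho_t-\Delta\rho)=-kf(u)/\Lambda-(1-(2n+1)r)\rho+E_1,
\end{equation}
where $E_1=-t(2\nabla v\cdot\nabla L^{-1}+v\Delta L^{-1})$. By \eqref{w2} and \eqref{vL}, $\|E_1\|_1\le Cr^2\widetilde m$.

For a constant $z$, the function $\xi=u-z\rho$ satisfies
$$\xi_t-\Delta\xi+\partial_1\big(f(u)-f(z\rho)\big)=-z\big(\rho_t-\Delta\rho+|z|^r\partial_1f(\rho)\big).$$
We apply the Kato inequality with $z=1$ and $z=-1/4$. With $s_1=\sgn(\rho-u)$ and $s_2=\sgn(\rho+4u)$, we obtain, in the sense of distributions,
\begin{equation}\label{F}
tF'\le\int\Big[(s_1+s_2)\,t(\rho_t-\Delta\rho)+(s_1+4^{-r}s_2)\,t\partial_1f(\rho)\Big]dx .
\end{equation}
We insert \eqref{rho}, set $E_1$ aside, and compare the rest with $-0.26\,F$.

{\it The set $\Omega=\{|\rho|>k^2\Lambda^k\}$.} Here $s_1=s_2=\sgn\rho$, $\Psi\le3|\rho|$ and $k|f(u)|/\Lambda\le r|\rho|$. The integral of $\partial_1\big(|\rho|^q-(k^2\Lambda^k)^q\big)_+$ vanishes. Hence, by \eqref{w2},
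$$t\int_\Omega\partial_1|\rho|^q=t\int_\Omega\partial_1(k^2\Lambda^k)^q\le Cr^2\int_\Omega|\rho| .$$
The contribution of $\Omega$ is thus at most $-(2-o(1))\int_\Omega|\rho|\le-0.26\int_\Omega\Psi$.

{\it The complement of $\Omega$.} Here $\omega\equiv|\rho|^r/\Lambda\le k^{2r}=1+o(1)$. By \eqref{duh},
$$t\partial_1f(\rho)=qk\omega u+E_2,\qquad E_2=-qk\omega\,e^{t\Delta}u_0-q\omega\rho\,t\partial_1\Lambda ,$$
and $\int_{\R^n\setminus\Omega}|E_2|\le C(kh+r^2\widetilde m)$. Let $I$ be the integrand of \eqref{F} without $E_1$ and $E_2$. We claim that
\begin{equation}\label{I}
I\le-0.26\,\Psi+2|u|\,{\bf1}_Z .
\end{equation}

Suppose first that $u$ lies outside the closed interval with endpoints $-\rho/4$ and $\rho$. Then $s_2=-s_1=\sgn u$, $\Psi=5|u|$, and
$$I=-qk(1-4^{-r})\,\omega|u|=-(\log4+o(1))\,\omega|u|\le0 .$$
This proves \eqref{I} in $Z$. Outside $Z$ we have $\omega\ge\eta^{3r}=1+o(1)$, and \eqref{I} follows from $\log4>1.3$.

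Suppose next that $\rho\ne0$ and $u=z\rho$ with $-1/4<z<1$. Then $s_1=s_2=\sgn\rho$, $\Psi=(2+3z)|\rho|$, and
$$I=2|\rho|\big(-1+(2n+1)r+\omega g_r(z)\big),\qquad g_r(z)=kz\Big(q\,\frac{1+4^{-r}}2-|z|^r\Big).$$
As $r\to0$, $g_r$ converges uniformly on $[-1/4,1]$ to $g(z)=z(1-\log|2z|)$, which has the sign of $z$. Hence
$$I+0.26\,\Psi\le2|\rho|\big(-0.74+g(z)_++0.39z+o(1)\big).$$
The right hand side is negative, because $g(z)_++0.39z\le\frac12e^{0.39}<0.739$.

If $\rho\neq0$ and $u\in\{\rho,-\rho/4\}$, then $I$ is the mean of the two expressions just estimated. If $u=\rho=0$, then $I=\Psi=0$. This proves \eqref{I}.

Collecting the estimates and using Lemma \ref{lem:band}, we arrive at
$$tF'+0.26\,F\le C\big(kh+r\widetilde m+D/\eta\big)\qquad\text{on }(0,\infty).$$
Let $0<\alpha\le1/4$. Multiply by $t^{\alpha-1}$ and integrate over $(0,T)$. By \eqref{mel},
$$\int_0^Tt^{\alpha-1}\widetilde m\,dt\le CM(T),\qquad
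\int_0^Tt^{\alpha-1}D\,dt\le\big((1-\eta^2)^{-\alpha}-1\big)M(T)\le\eta^2M(T).$$
Since $F\ge5m$ and $F$ is bounded, we get
$$0.05\,M(T)\le Ck\int_0^Tt^{\alpha-1}h\,dt+C(r+\eta)M(T).$$
For $r\le r_0(n)$ the last term is absorbed, and the proof is complete.
\end{proof}

\section{Decay of large solutions and its limits}

\begin{lemma}\label{lem:int}
If \eqref{U} holds with an exponent $\gamma\in(0,1)$ in place of $\beta$, then, for all $u_0\in L^1$ and $t>0$,
\begin{equation}\label{int}
\|S(t)u_0\|_1\le C\sup_{0<s\le t}(s/t)^{\gamma/2}\|e^{s\Delta}u_0\|_1 .
\end{equation}
In particular, \eqref{U} holds for all $\beta\in(0,\gamma)$.
\end{lemma}

\begin{proof}
Let $h(s)=\|e^{s\Delta}u_0\|_1$ and $z=u_0-e^{t\Delta}u_0$. For $s\le2t$, we use $\|e^{s\Delta}z\|_1\le2h(s)$. For $s>2t$,
$$\|e^{s\Delta}z\|_1=\|(e^{(s-t)\Delta}-e^{s\Delta})e^{t\Delta}u_0\|_1\le C(t/s)h(t).$$
Since $h$ is nonincreasing, $[z]_\gamma\le C\sup_{s\le t}s^{\gamma/2}h(s)$. By the contraction property, $\|S(t)u_0\|_1\le h(t)+\|S(t)z\|_1\le h(t)+Ct^{-\gamma/2}[z]_\gamma$.
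\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dec}]
By \eqref{Lp}, it suffices to prove \eqref{dec} for $p=1$. If $\beta<\beta_c$, this follows from \eqref{U}. Otherwise $\beta^*<\beta_c\le\beta$. We choose $\gamma\in(\beta^*,\beta_c)$. Then $u_0\in\B_\gamma$, so
\begin{equation}\label{gam}
\|u(t)\|_1\le C(1+t)^{-\gamma/2}.
\end{equation}
We now iterate, as in \cite{KS}. Any bound \eqref{gam} with $\gamma>\beta^*$ gives, by \eqref{Lp},
$$\|u(t)\|_q^q\le Ct^{-nr/2}(1+t)^{-q\gamma/2},\qquad nr+q\gamma=1+\gamma+r(\gamma-\beta^*).$$
Let $0<\gamma'<1$ and $\gamma'\le\gamma+r(\gamma-\beta^*)$. Since $nr\le1$, we have $\|u(t)\|_q^q\le Ct^{-(1+\gamma')/2}$ for all $t>0$. By \eqref{duh},
\begin{equation}\label{gam2}
\|u(t)-e^{t\Delta}u_0\|_1\le C\int_0^t(t-\tau)^{-1/2}\tau^{-(1+\gamma')/2}d\tau=Ct^{-\gamma'/2}.
\end{equation}
Thus \eqref{gam} holds with $\min\{\beta,\gamma+r(\gamma-\beta^*)\}$ in place of $\gamma$. After finitely many steps we reach $\gamma=\beta$.

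If $q>q^*$, then $\beta>\beta^*$, and one more step gives \eqref{gam2} with some $\gamma'>\beta$. This is \eqref{lin} for $p=1$. The other values of $p$ follow by interpolation with the bound $\|u(t)\|_\infty+\|e^{t\Delta}u_0\|_\infty\le Ct^{-(n+\beta)/2}$.
\end{proof}

For the negative results we need a local form of the continuous dependence. If two solutions $u$ and $\widetilde u$, not necessarily integrable, are bounded by $R$, then \eqref{duh} and the Gronwall lemma give, for every $y\in\R^n$,
\begin{equation}\label{loc}
\int|u(t)-\widetilde u(t)|\,e^{-|x-y|}dx\le C(R,t)\int|u_0-\widetilde u_0|\,e^{-|x-y|}dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp} (i)]
Let $X=L^1\cap L^\infty\cap\B_\beta$, with the sum of the three norms. The functional $N(\varphi)=\sup_{t>0}t^{\beta/2}\|S(t)\varphi\|_1$ is lower semicontinuous on $L^1$. By the Baire theorem, it suffices to show that no set $\{N\le N_0\}$ contains a ball of $X$.

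Suppose that it contains the ball with center $\psi$ and radius $\delta$. If $\|\varphi\|_X<\delta$, then $N(\varphi+\psi(\cdot+y))\le N_0$ for all $y$, by translation invariance. Letting $|y|\to\infty$ and using \eqref{loc}, we get $N(\varphi)\le N_0$.

Now let $0\ne\varphi\in X$ be arbitrary and $\varphi_\lambda(x)=\lambda^k\varphi(\lambda x)$. Since $S(t)\varphi_\lambda=(S(\lambda^2t)\varphi)_\lambda$, we have
$$N(\varphi_\lambda)=\lambda^{\beta^*-\beta}N(\varphi),\qquad[\varphi_\lambda]_\beta=\lambda^{\beta^*-\beta}[\varphi]_\beta,$$
while $\|\varphi_\lambda\|_1+\|\varphi_\lambda\|_\infty=O(\lambda^{\beta^*})$ as $\lambda\to0$. Because $\beta<\beta^*$, we can fix $\lambda$ so that $\|\varphi_\lambda\|_X\le2[\varphi_\lambda]_\beta\le\delta/4$. Choose an integer $j$ with $\delta/8\le j[\varphi_\lambda]_\beta\le\delta/4$. Any sum of $j$ translates of $\varphi_\lambda$ has norm less than $\delta$. Moving the translates apart and using \eqref{loc}, we obtain $jN(\varphi_\lambda)\le N_0$. Hence $N(\varphi)\le8N_0\delta^{-1}[\varphi]_\beta$.

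Applied to $\varphi=e^{\varepsilon\Delta}u_0$ with $\varepsilon\to0$, this gives \eqref{U}, which contradicts $\beta>\beta_c$.
\end{proof}

The proof of (ii) uses the primitive of the solution, as in \cite{BKL}. It rests on an inviscid wave whose shock is tangent to the characteristics on one side. Such contact discontinuities are typical of nonconvex fluxes, cf. \cite{Da}.

\begin{proof}[Proof of Theorem \ref{th:sharp} (ii)]
Put $\mu=c^q$ and $\gamma=c^r$, so that
\begin{equation}\label{mg}
r\mu+q\gamma=1 .
\end{equation}
From $\gamma=\mu^{r/q}\ge1+(r/q)\log\mu$ we get $\mu+1+\log\mu\le0$, hence $\mu<0.28$. Moreover, $\gamma>1/2$. Otherwise $\mu\le2^{-5/2}$, and the left hand side of \eqref{mg} would be less than $1/6+5/6$. We fix $\beta\in(2\mu,1)$ and show that \eqref{U} fails.

{\it Step 1: reduction to $n=1$.} Let $\varphi$ be a bounded, compactly supported function on $\R$ with mass zero. Let $u_0=\varphi(x_1){\bf1}_Q(x')$, where $Q$ is a cube in $\R^{n-1}$. Then $[u_0]_\beta=|Q|[\varphi]_\beta$. By \eqref{loc}, $u(t)$ is close to the one-dimensional solution with datum $\varphi$ near all points $(0,y')$ with $y'\in Q$ far from $\partial Q$. Dividing \eqref{U} by $|Q|$ and letting $|Q|\to\infty$, we obtain \eqref{U} for $\varphi$ on the line. It therefore suffices to find such a $\varphi$ with $N(\varphi)=\infty$ for $n=1$.

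{\it Step 2: a subsolution of $V_t+f(V_x)=0$.} Let $s(t)=t^\gamma$ and $p(t)=(s(t)/(qt))^k$, so that $s'=q\gamma p^r$. For $x\le s(t)$, we put
$$V(x,t)=rt\big(x_+/(qt)\big)^{q/r}.$$
This is a $C^1$ solution, with $V=rtp^q$ and $V_x=p$ at $x=s(t)$. For $x\ge s(t)$, there is a unique $\tau\in(0,t]$ such that $x=s(\tau)+s'(\tau)(t-\tau)$, and we put
$$V(x,t)=r\tau p(\tau)^q-cp(\tau)(x-s(\tau))+\mu p(\tau)^q(t-\tau).$$
By \eqref{mg}, $(1+c)q\gamma=1+\mu$. Also, $(r\tau p^q)'=ps'-p^q$. Hence the derivative of the right hand side with respect to $\tau$ equals $-cp'(\tau)\big(x-s(\tau)-s'(\tau)(t-\tau)\big)=0$. It follows that $V_x=-cp(\tau)$ and $V_t=\mu p(\tau)^q$, so $V$ is a solution for $x>s(t)$ as well.

Across the curve $x=s(t)$, the function $V$ is continuous and $V_x$ jumps down from $p$ to $-cp$. The chord of $f$ over $[-cp,p]$ has slope $(1+\mu)p^r/(1+c)=f'(-cp)$. Since $f$ is concave on $\R_-$ and convex on $\R_+$, the chord lies above the graph of $f$. This is the viscosity subsolution condition on the curve. Consequently, $V_+$ is a viscosity subsolution.

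By construction, $V_+(x,t)=t^{-\mu}\Phi(x/t^\gamma)$. The profile $\Phi$ is Lipschitz, strictly increasing on $[0,1]$, strictly decreasing on an interval $[1,x_*]$, and zero outside $(0,x_*)$.

{\it Step 3: iteration.} Fix $\theta<1$ so close to $1$ that
\begin{equation}\label{th}
2\theta>1,\qquad2^{1-2\gamma}\le\theta,\qquad(2\theta)^{\beta/2}\,\theta2^{-\mu}>1 .
\end{equation}
There is $\varepsilon>0$ such that $\theta\Phi(1+(x-1)/\theta)\le(\Phi(x)-\varepsilon)_+$. Let $W^\nu\ge0$ solve $W_t+f(W_x)=\nu W_{xx}$ with datum $\Phi$. As $\nu\to0$, $W^\nu(\cdot,1)$ converges uniformly to the viscosity solution at time $1$, which dominates $V_+(\cdot,2)$; see \cite{CL1,CL2}. Hence there are $\nu_0>0$ and $x_0$ such that
$$W^\nu(x,1)\ge\theta2^{-\mu}\,\Phi\Big(\frac{x-x_0}{\theta2^\gamma}\Big)\qquad\text{for }\nu\le\nu_0 .$$

The primitive $W=\int_{-\infty}^xu$ solves the same equation with $\nu=1$. Suppose that at some time it lies above a translate of $A\Phi(x/\ell)$. Put $T=\ell^qA^{-r}$ and $\nu=T/\ell^2$. If $\nu\le\nu_0$, rescaling and comparison show that, a time $T$ later, the same is true with $A$ and $\ell$ replaced by $\theta2^{-\mu}A$ and $\theta2^\gamma\ell$. By \eqref{mg}, the new value of $T$ is $2\theta T$. The new value of $\nu$ is $\theta^{-1}2^{1-2\gamma}\nu\le\nu$. The step can thus be repeated indefinitely.

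Take $\varphi=A\Phi'$ with $A^{-r}\le\nu_0$. We obtain times $t_j\ge(2\theta)^{j-1}A^{-r}$ at which
$$\|u(t_j)\|_1\ge\max W(t_j)\ge(\theta2^{-\mu})^jA\Phi(1).$$
By \eqref{th}, $N(\varphi)=\infty$.
\end{proof}

\section{Balanced case: self-similar solutions}

In this section $\beta=\beta^*\in(0,1)$ and $\delta=(1-\beta)/2$. The kernel $\|\partial_1G(t)\|_q=Ct^{-1/2-nr/(2q)}$ is integrable near $0$. By the Gronwall lemma, solutions of \eqref{duh} which are bounded in $L^q$ are therefore unique. Hence every mild solution satisfies
\begin{equation}\label{semi}
u(t)=S(t-\varepsilon)u(\varepsilon),\qquad0<\varepsilon<t .
\end{equation}
Let $u_0\in\B_\beta$ be homogeneous of degree $-k$ and let $U\in L^q$. A change of variables shows that \eqref{ss} is a mild solution if and only if
\begin{equation}\label{prof}
U=e^\Delta u_0-\T f(U),
\end{equation}
where
$$\T g=\int_0^1\tau^{\delta-1}R_\tau g\,d\tau,\qquad R_\tau g(x)=\int\partial_1G(x-\sqrt\tau z,1-\tau)\,g(z)\,dz .$$

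\begin{proof}[Proof of Theorem \ref{th:bal}]
{\it A priori bound.} Let $u$ be a mild solution and $\gamma\in(\beta,\beta_c)$. By \eqref{duh}, with constants $C_u$ depending on $u$,
\begin{align*}
\|e^{s\Delta}u(\varepsilon)\|_1&\le[u_0]_\beta s^{-\beta/2}+C_u\int_0^\varepsilon(s+\varepsilon-\tau)^{-1/2}\tau^{-(1+\beta)/2}d\tau\\
&\le[u_0]_\beta s^{-\beta/2}+C_us^{-\gamma/2}\varepsilon^{(\gamma-\beta)/2}.
\end{align*}
Apply \eqref{semi} and \eqref{int}, and let $\varepsilon\to0$. This gives \eqref{apr} for $p=1$, and \eqref{Lp} gives the other cases.

{\it Existence.} By \eqref{U} and \eqref{Lp}, the solutions $u^\varepsilon=S(t)e^{\varepsilon\Delta}u_0$ satisfy \eqref{apr} uniformly in $\varepsilon$. They are bounded for $t\ge t_0>0$, hence locally equicontinuous by \eqref{duh}. A subsequence converges locally uniformly in $\R^n\times(0,\infty)$, and the limit satisfies \eqref{apr}. For fixed $t$, the quantity $\|\partial_1e^{(t-\tau)\Delta}f(u^\varepsilon(\tau))\|_\infty$ is at most $C\tau^{\delta-1}$ for $\tau<t/2$, and at most $C(t-\tau)^{-1/2}$ for $\tau>t/2$. Dominated convergence shows that the limit satisfies \eqref{duh}.

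{\it Self-similar solutions.} As in \cite{JS,ZPKC}, we use the Leray--Schauder theorem. We first check that $\T:L^1\to L^q$ is compact. Write $\T g=\int\mathcal K_z\,g(z)\,dz$, where
$$\mathcal K_z=\int_0^1\tau^{\delta-1}\partial_1G(\cdot-\sqrt\tau z,1-\tau)\,d\tau .$$
The map $z\mapsto\mathcal K_z$ is continuous with values in $L^q$. The part of the integral with $\tau\notin[\varepsilon,1-\varepsilon]$ is small in $L^q$, uniformly in $z$. The remaining part is bounded in $L^1$ and is $O(1/|z|)$ in $L^\infty$. Thus $\|\mathcal K_z\|_q\to0$ as $|z|\to\infty$, and the set $\{\mathcal K_z\}$ is precompact. The operator $\T$ maps the unit ball of $L^1$ into the closed absolutely convex hull of this set, so it is compact.

The right hand side of \eqref{prof} is therefore a continuous compact map of $L^q$. Suppose that $U=\lambda(e^\Delta u_0-\T f(U))$ with $0<\lambda\le1$. Then $\lambda^kU$ solves \eqref{prof} with the datum $\lambda^{k+1}u_0$, and \eqref{apr} gives $\|U\|_q\le C[u_0]_\beta$. Hence \eqref{prof} has a solution.
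\end{proof}

The profile in Theorem \ref{th:vss} bifurcates from $\phi=\partial_1G(\cdot,1)$ at $\beta=1$. Bifurcation from derivatives of the heat kernel is a standard source of very singular solutions, cf. \cite{Ga}. For the even flux on the line, rapidly decaying self-similar solutions follow from \cite{BSW}. For the odd flux, the first bifurcation coefficient $\int f(\phi)$ vanishes, and we need the sign of the second one.

\begin{lemma}\label{lem:pos}
If $0<r\le1$ and $0<\tau<1$, then $\int|\phi|^rR_\tau f(\phi)\,dx>0$.
\end{lemma}

\begin{proof}
Integrate by parts in $x_1$. The transversal variables contribute a positive factor. Substitute $x_1=\sqrt2\,x$ and $z_1=\sqrt2\,z$, and use parity. The integral is then a positive multiple of
$$\mathcal I=\int_0^\infty\!\!\int_0^\infty(x^{r-1}-x^{r+1})\,z^{r+1}\sinh(Bxz)\,e^{-A(x^2+z^2)/2}\,dx\,dz,$$
where $A=r+1/(1-\tau)$ and $B=\sqrt\tau/(1-\tau)<A$. The moments $M_p=\int_0^\infty x^pe^{-Ax^2/2}dx$ satisfy $M_{p+2}=(p+1)M_p/A$. Expanding the hyperbolic sine, we get
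$$\mathcal I=\frac1A\sum_{j\ge0}d_j\Big(\frac\tau{1-\tau}-2j\Big),\qquad d_j=\frac{B^{2j+1}}{(2j+1)!}\,M_{r+2j}M_{r+2j+2}.$$
With $\theta=B/A$,
$$(2j+2)d_{j+1}=\theta^2(2j+1+r)\Big(1+\frac r{2j+3}\Big)d_j\le\theta^2(2j+1+2r)\,d_j .$$
The series converge, since $\theta<1$. Summation over $j$ gives
$$\frac{\sum2jd_j}{\sum d_j}\le\frac{(1+2r)\theta^2}{1-\theta^2}=\frac\tau{1-\tau}\cdot\frac{1+2r}{1+2r+r^2(1-\tau)}<\frac\tau{1-\tau}.$$
Hence $\mathcal I>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vss}]
Let $Y=L^\infty\cap L^1((1+|x|)dx)$ and $\Pi g=g-G(\cdot,1)\int g$. If $\int g=0$, then
$$\|R_\tau g\|_Y\le C\tau^{1/2}(1-\tau)^{-1/2}\|g\|_Y .$$
For $\tau\ge1/2$, this is the Young inequality. For $\tau\le1/2$, it follows from the bound $\|\partial_1G(\cdot-y,1-\tau)-\partial_1G(\cdot,1-\tau)\|_Y\le C|y|$. Thus $\T\Pi$ is bounded on $Y$, uniformly for $\beta\in[0,1]$, the endpoints included. Since $R_\tau G(\cdot,1)=\phi$, for $\beta<1$ we have
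$$\T g=\frac\phi\delta\int g+\T\Pi g .$$
Therefore $U=\eta^kW$, with $\eta>0$, solves \eqref{prof} with $u_0=0$ as soon as
\begin{equation}\label{LS}
W=\phi-\eta\,\T\Pi f(W),\qquad\delta=-\eta\int f(W)\,dx .
\end{equation}

All the estimates which follow are uniform for $\beta\in[0,1]$, that is for $1/(n+1)\le r\le1/n$. The map $f$ is Lipschitz on bounded subsets of $Y$. For small $\eta\ge0$, the contraction principle gives a solution $W_\eta$ of the first equation in \eqref{LS}, which is continuous in $\eta$. Since $\int f(\phi)=0$,
$$W_\eta=\phi-\eta\,\T f(\phi)+O(\eta^2)\quad\text{in }Y.$$
Using $|f(y+z)-f(y)-f'(y)z|\le C|z|^q$, we obtain
$$-\eta\int f(W_\eta)\,dx=\eta^2\big(\kappa(\beta)+O(\eta^r)\big),\qquad\kappa(\beta)=q\int|\phi|^r\,\T f(\phi)\,dx .$$
The function $\kappa$ is continuous on $[0,1]$ by dominated convergence, and positive by Lemma \ref{lem:pos}. Hence there are a small $\eta_1>0$ and $\varepsilon_n\in(0,1)$ such that $-\eta_1\int f(W_{\eta_1})\ge\varepsilon_n/2$ for all $\beta\in[0,1]$.

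If $1-\varepsilon_n<\beta<1$, then $0<\delta<\varepsilon_n/2$. By continuity, the second equation in \eqref{LS} holds for some $\eta\in(0,\eta_1)$. The corresponding $U\in Y$ is nonzero. It has mass zero, because $U=-\T f(U)$. The formula for $\|S(t)U\|_1$ follows from \eqref{ss} and \eqref{semi}.
\end{proof}

\section{Conclusions}

For $q<q^*$, implication \eqref{KS} is true if $\beta<\beta_c(n,q)$ and false if $\beta>\beta_c(n,q)$, whatever the size of the data. For $q\ge q^*$ and large data, it is true if $\beta^*<\beta_c(n,q)$, and false if $1-\varepsilon_n<\beta^*<\beta<1$.

Several questions are not answered here. We have not decided the remaining cases with $\beta_c\le\beta^*\le\beta$, nor the endpoint $\beta=\beta_c$ for $q<q^*$. We do not know the exact value of $\beta_c$. Our two bounds are close to each other for $q$ near $1$, but elsewhere the lower bound from Section 4 is small. Finally, we have not proved uniqueness or stability of the solutions in Theorem \ref{th:bal} for large data.

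\end{document}
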